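\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf Lifshitz-like singularities in ungauged supergravity and their breakdown in Calabi--Yau compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bueno, Chemissany, Meessen, Ort\'{\i}n and Shahbazi found hyperscaling-violating Lifshitz metrics near the timelike singularities of several supergravity solutions, and suggested that this could be a general property. We prove that it holds for all the static black-hole-type solutions of the symmetric ungauged supergravities, with quantized exponents, and that it fails generically in Calabi--Yau compactifications with one modulus. In every such compactification with non-symmetric special geometry, for every charge, all but countably many supersymmetric flow lines end on a curvature singularity that has no scaling limit at all. This includes the interior of almost every regular supersymmetric black hole of the quintic model. We classify the exceptional flow lines. For any number of moduli and Zariski-dense monodromy, we show that a supersymmetric singularity with running scalars can be Lifshitz-like only if they approach the boundary of moduli space or a fixed proper subvariety. The main tool is the Ax--Schanuel theorem for periods.
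\end{abstract}

\tableofcontents

\section{Introduction}

The hyperscaling-violating Lifshitz (hvLf) metrics
\begin{equation}
\label{eq:hvLf}
ds^{2}_{d+2}=\ell^{2}r^{-2(d-\theta)/d}\left[r^{-2(z-1)}dt^{2}-dr^{2}-dx^{i}dx^{i}\right],\qquad i=1,\dots,d,
\end{equation}
are used in holography to model scale-covariant phases of matter \cite{hvLf}. In Ref.~\cite{BCMOS}, Bueno, Chemissany, Meessen, Ort\'{\i}n and Shahbazi showed that they also arise in ungauged supergravity. Working in the formalism of Ferrara, Gibbons and Kallosh (FGK) \cite{FGK}, they obtained hvLf metrics near the singularities of the Reissner--Nordstr\"om and five-dimensional $STU$ solutions, and by smearing supersymmetric black holes. They noted that no general result on the metric function near a singularity was available. On the strength of their examples they suggested that hvLf behaviour could be a general feature of timelike singularities, which might then admit a holographic description.

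Their construction was later extended to gauged supergravity \cite{BCS} and to hyperbolic transverse spaces \cite{CMS}. Other supergravity realizations of hvLf metrics, and their singularities, were studied in Refs.~\cite{Perlmutter,CopseyMann}. When the scalars parametrize a symmetric space the equations are integrable \cite{BMG,CRTV} and very general black holes are known explicitly \cite{ChowCompere}. For Calabi--Yau compactifications, work on black holes has concentrated on the exterior and the horizon (see \cite{Denef} and, for singular non-supersymmetric horizons, \cite{ZhangZhou}), and we know of no description of the singularity behind the horizon. Oscillatory spacelike singularities are known inside other black holes \cite{EYM,Mixmaster}, and there are timelike analogues of the Mixmaster singularity \cite{timelikeBKL}. Those examples rely on non-Abelian fields or on anisotropy, neither of which is present here.

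In this paper we decide whether the singularities are of hvLf type for two classes of theories, with opposite answers.
\begin{enumerate}
\item In the symmetric theories every singularity of an FGK solution, extremal or not, is of hvLf type, with $(z,\theta)=(1+n/2,\,d+n/2)$ for an integer $1\leq n\leq 2d/(d-1)$. This follows quickly from the structure found in Ref.~\cite{BMG}.
\item In every non-symmetric one-modulus Calabi--Yau compactification, taken with its exact prepotential, the generic supersymmetric singularity is \emph{not} of hvLf type. This is our main result. It rests on an obstruction that holds for any number of moduli.
\end{enumerate}

The idea behind the second result is as follows. If a singularity had a hvLf limit while the scalars kept returning to the interior of moduli space, we could zoom in on it, undo the monodromies and obtain an exact hvLf solution. Such a solution would impose one algebraic relation too many on the periods, and is excluded by the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT}. Related ideas from unlikely intersections have been applied to attractor points \cite{LamTripathy}, flux vacua \cite{GvdH} and totally geodesic loci in moduli space \cite{WP}.

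Section~\ref{sec-FGK} defines the near-singularity limit and Section~\ref{sec-sym} deals with the symmetric theories. Section~\ref{sec-CY} derives the obstruction, and Section~\ref{sec-one} completes the analysis for one modulus. Section~\ref{sec-disc} discusses the scope of the results. The theorems of Hodge theory that we use are stated in the appendix.

\section{The FGK system near a singularity}
\label{sec-FGK}

We consider four-dimensional gravity coupled to Abelian vector fields and to neutral scalars $\phi^{i}$ with positive metric $\mathcal{G}_{ij}$ and no potential. The FGK solutions, as generalized in Ref.~\cite{BCMOS}, have the metric
\begin{equation}
\label{eq:metric}
ds^{2}=e^{2U}dt^{2}-e^{-2U}\left[\frac{d\tau^{2}}{W^{4}}+\frac{d\Omega_{\kappa}^{2}}{W^{2}}\right].
\end{equation}
Here $d\Omega^{2}_{\kappa}$ is the metric of the sphere, the plane or the hyperbolic plane, and $W$ is, respectively, $\sinh(r_{0}\tau)/r_{0}$, $ae^{\mp r_{0}\tau}$ or $\cosh(r_{0}\tau)/r_{0}$. The equations for $U(\tau)$ and $\phi^{i}(\tau)$ are the same in the three cases. Two of them are
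\begin{equation}
U''+e^{2U}V_{\rm bh}=0,\qquad
(U')^{2}+\tfrac12\mathcal{G}_{ij}\phi^{i\prime}\phi^{j\prime}+e^{2U}V_{\rm bh}=r_{0}^{2}.
\end{equation}
We write $\Sigma=e^{-2U}$ and $f=e^{-U}$. Eliminating the black-hole potential $V_{\rm bh}$ gives
\begin{equation}
\label{eq:f}
f''=\left(r_{0}^{2}-\tfrac12\mathcal{G}_{ij}\phi^{i\prime}\phi^{j\prime}\right)f .
\end{equation}

By a \emph{singularity} we mean a finite value $\tau_{\rm s}$, with $W_{\rm s}\equiv W(\tau_{\rm s})\neq0$, at which $\Sigma\to0$. We set $s=|\tau-\tau_{\rm s}|$. The curvature is unbounded there: the Ricci tensor is diagonal, $|R^{t}{}_{t}|=e^{2U}W^{4}|U''|$, and $U$ diverges at finite $\tau$.

\paragraph{The near-singularity limit:} Put $s=\epsilon r$ and $t=\epsilon\,\Sigma(\epsilon)W_{\rm s}^{-2}\tilde t$, and let $\epsilon x^{i}/W_{\rm s}$ be normal coordinates of $d\Omega_{\kappa}^{2}$. Up to a constant factor the metric becomes
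\begin{equation}
\Sigma_{\epsilon}^{-1}d\tilde t^{\,2}-\Sigma_{\epsilon}\left[dr^{2}+dx^{i}dx^{i}+O(\epsilon)\right],
\qquad \Sigma_{\epsilon}(r)=\frac{\Sigma(\epsilon r)}{\Sigma(\epsilon)} .
\end{equation}
We say that there is a \emph{scaling limit} if $\Sigma_{\epsilon}(r)$ has a finite positive limit as $\epsilon\to0$ for every $r>0$. By Karamata's characterization and uniform convergence theorems \cite{BGT}, there is then a real $\nu$ such that
\begin{equation}
\label{eq:RV}
\lim_{s\to0}\frac{\Sigma(rs)}{\Sigma(s)}=r^{\nu},
\end{equation}
locally uniformly in $r>0$. The limiting metric is (\ref{eq:hvLf}) with $d=2$ and
\begin{equation}
z=1+\nu,\qquad \theta=2+\nu .
\end{equation}
This notion includes the near-singularity limits of the charged solutions of Ref.~\cite{BCMOS}, where $\Sigma\sim Cs^{\nu}$, and it also allows logarithmic corrections.

\paragraph{A universal bound:} Choose $k>0$ with $k^{2}\geq r_{0}^{2}$ and a small $s_{0}>0$. The function $\Delta=f-f(s_{0})\sinh(ks)/\sinh(ks_{0})$ vanishes at $s=0$ and at $s=s_{0}$. By Eq.~(\ref{eq:f}) it satisfies $\Delta''\leq k^{2}\Delta$, so it has no negative minimum. Hence, in any theory,
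\begin{equation}
\label{eq:bound}
e^{-U}\geq Cs \quad\text{near the singularity, for some } C>0 .
\end{equation}

\paragraph{An invariant criterion:} Let $r_{0}=0$, so that the metric in brackets in Eq.~(\ref{eq:metric}) is flat and $f$ is concave. Up to an overall sign, the Ricci tensor has eigenvalues $e^{2U}W^{4}U''\times(-1,\,1-\nu_{\rm eff},\,1,\,1)$, where $\nu_{\rm eff}=2(U')^{2}/U''\in(0,2]$ near the singularity. Therefore
\begin{equation}
\label{eq:invariant}
\frac{R^{2}}{R_{\mu\nu}R^{\mu\nu}}=\frac{(2-\nu_{\rm eff})^{2}}{3+(1-\nu_{\rm eff})^{2}},
\end{equation}
which is strictly decreasing in $\nu_{\rm eff}\in[0,2]$. With primes now denoting $d/ds$, we have $(f/f')'=2/\nu_{\rm eff}$, and $f/f'\to0$ by concavity. If $\nu_{\rm eff}\to\nu$, it follows that $sf'/f\to\nu/2$, which implies Eq.~(\ref{eq:RV}). Thus \emph{at an extremal singularity with no scaling limit, the invariant (\ref{eq:invariant}) has no limit}. On a hvLf metric this invariant is constant.

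\section{Symmetric theories}
\label{sec-sym}

Reducing the theory over time and dualizing the vectors gives a three-dimensional sigma model. The FGK solutions are geodesics of its pseudo-Riemannian target, with affine parameter $\tau$ \cite{BMG}. We call the theory \emph{symmetric} if this target is locally symmetric, apart from a possible direct factor of scalars that do not couple to the vectors, such as hyperscalars. This covers all the ungauged supergravities with $\mathcal{N}\geq3$, and those with $\mathcal{N}=2$ whose special K\"ahler manifold is symmetric.

The NUT potential $\sigma$ enters the target metric only through a term proportional to $e^{-4U}(d\sigma+\cdots)^{2}$, where the dots involve the electric and magnetic potentials. So $e^{-4U}$ is proportional to the squared norm of the Killing vector $\partial_{\sigma}$. Along a geodesic, a Killing vector solves the Jacobi equation. In a locally symmetric space this equation has constant coefficients in a parallel frame. It follows that $e^{-4U}$ is a finite sum of exponentials of $\tau$ with polynomial coefficients.

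In particular $e^{-4U}$ is an entire function, and at a singularity it vanishes to a finite integer order $n\geq1$. The bound (\ref{eq:bound}) gives $n\leq4$. We have proved:

\begin{theorem}
\label{th:sym}
At every singularity of every FGK solution of a symmetric theory,
\begin{equation}
e^{-4U}=Cs^{n}\left[1+O(s)\right],\qquad C>0,\quad n\in\{1,2,3,4\}.
\end{equation}
The scaling limit exists and has $(z,\theta)=(1+n/2,\,2+n/2)$.
\end{theorem}

All four values occur in the smeared $STU$ solutions of Ref.~\cite{BCMOS}, in which $e^{-4U}$ is a product of four linear functions. No other value can be obtained in any symmetric theory, even by giving up supersymmetry or extremality.

\paragraph{Higher dimensions:} In $d+2$ dimensions the FGK metric is \cite{MO,BCMOS}
\begin{equation}
ds^{2}=e^{2U}dt^{2}-e^{-\frac{2U}{d-1}}\left[\frac{d\tau^{2}}{(d-1)^{2}W^{\frac{2d}{d-1}}}+\frac{d\Omega^{2}_{\kappa}}{W^{\frac{2}{d-1}}}\right].
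\end{equation}
Equation~(\ref{eq:f}) holds with a different positive coefficient for the scalar term, so Eq.~(\ref{eq:bound}) is unchanged. Suppose that the toroidal reduction of the theory to four dimensions is symmetric. Since $U$ does not depend on the choice of transverse space, we may take that space to be flat and reduce on $d-2$ of its directions. The torus has volume $v=(e^{-U}/W)^{(d-2)/(d-1)}$, and the four-dimensional metric function is given by
\begin{equation}
e^{-4U_{4}}=v^{-2}e^{-4U}=e^{-\frac{2dU}{d-1}}\,W^{\frac{2(d-2)}{d-1}} .
\end{equation}
The coordinate $\tau$ is harmonic before and after the reduction, so it is again an affine parameter. As $W$ is an exponential, $e^{-2dU/(d-1)}$ is entire. If it vanishes to order $n$, the near-singularity metric is $r^{n/d}[r^{-n}dt^{2}-dr^{2}-dx^{i}dx^{i}]$. Using Eq.~(\ref{eq:bound}) we conclude that
\begin{equation}
z=1+\frac n2,\qquad \theta=d+\frac n2,\qquad n\in\mathbb{Z},\quad 1\leq n\leq\frac{2d}{d-1}.
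\end{equation}
Thus $n\leq3$ in five dimensions and $n\leq2$ in six or more.

\section{Calabi--Yau compactifications}
\label{sec-CY}

\subsection{Supersymmetric solutions}
\label{sec-susy}

In type IIB theory on a Calabi--Yau threefold, the vector-multiplet scalars $\phi$ parametrize the space of complex structures $\M$, of dimension $m=h^{2,1}\geq1$. We remove singular and orbifold points, passing to a finite cover if necessary. All we use is that $\M$ is a smooth connected quasi-projective variety carrying a polarized integral variation of Hodge structure with Hodge numbers $(1,m,m,1)$, and that the period vector $\Pi\in\mathbb{C}^{2m+2}$, which spans $F^{3}$, spans $F^{2}$ together with its first derivatives. The symplectic product satisfies
\begin{equation}
\la\Pi,\partial_{i}\Pi\ra=0,\qquad e^{-\mathcal{K}}=i\la\Pi,\bar\Pi\ra>0 .
\end{equation}

Let $\mathcal{C}$ be the space of pairs consisting of a point of the universal cover $\widetilde\M$ and a non-zero multiple $\Omega$ of $\Pi$ at that point. We define
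\begin{equation}
H=\im\Omega,\qquad \Sigma=\tfrac i2\la\Omega,\bar\Omega\ra=\la\re\Omega,H\ra .
\end{equation}
The map $H:\mathcal{C}\to\mathbb{R}^{2m+2}$ is a local diffeomorphism, because the tangent space $F^{2}$ contains no non-zero real vector. Locally, then, $\Sigma$ is an analytic function of $H$, homogeneous of degree two. Deck transformations act on $\Omega$ by real symplectic matrices and preserve $\Sigma$. The imaginary part of $\la\Omega,d\Omega\ra=0$ gives
\begin{equation}
\label{eq:dSigma}
d\Sigma=2\la\re\Omega,dH\ra .
\end{equation}

The supersymmetric FGK solutions have $r_{0}=0$. They are the lifts to $\mathcal{C}$ of the straight lines \cite{BLS,Denef}
\begin{equation}
\label{eq:line}
H=h+sQ,\qquad \la h,Q\ra=0,\qquad e^{-2U}=\Sigma .
\end{equation}
Here $s=\pm\tau+\text{const}$, and $Q\neq0$ is proportional to the charge vector. We allow it to be any real vector. The same line describes a spherical solution ($W=\tau$) and a smeared one ($W$ constant). We will use two elementary facts.
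\begin{itemize}
\item[(S1)] $f=\sqrt\Sigma$ is concave, and it is affine if and only if the scalars are constant. This is Eq.~(\ref{eq:f}).
\item[(S2)] The scalars are constant if and only if $h$ and $Q$ are linearly dependent. If they are dependent, $\Omega$ only changes by a scale. If the scalars are constant, $h$ and $Q$ are orthogonal vectors of the symplectic plane spanned by $\re\Pi$ and $\im\Pi$, hence dependent.
\end{itemize}

We follow a solution in a direction in which $f$ decreases, and choose the sign of $Q$ so that this is the direction of decreasing $s$. Since $f$ is positive and concave, the maximal lift stops at a finite value of $s$, which we shift to $s=0$. We call this an \emph{end} of the solution. Near it $\Sigma$ has a finite limit $\Sigma(0^{+})\geq0$, and $f'$ is bounded below by a positive constant. Every singularity is an end.

In the rest of this section we assume that \emph{the monodromy group is Zariski dense in $Sp(2m+2)$}. This holds, for example, for the family of all smooth quintics \cite{Beauville}. Let $\mathcal{S}\subset\M$ be the union of the positive-dimensional components of the Hodge locus. By (H3) of the appendix, $\mathcal{S}$ is a proper closed algebraic subset. It is empty if $m=1$.

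\subsection{Absence of exact hvLf solutions}

\begin{proposition}
\label{prop}
A supersymmetric solution with non-constant scalars and $\Sigma=Cs^{\nu}$ on an interval of $s>0$ has its scalar trajectory contained in $\mathcal{S}$.
\end{proposition}

\noindent\emph{Proof.} Suppose that the trajectory is not contained in $\mathcal{S}$. By (S1) and (S2), $0<\nu<2$ and the vectors $h,Q$ are independent.

\paragraph{Step 1. Algebraic relations:} Choose a real complement to the plane spanned by $h$ and $Q$, and write a general complex vector as $ah+bQ+w$, with $w$ in the complexified complement. Define the real linear and quadratic forms
\begin{equation}
X=\la w,h\ra,\qquad \tilde X=\la w,Q\ra,\qquad P=\nu\,aX-(2-\nu)\,b\tilde X .
\end{equation}
For the vector $\Omega(s)$, Eq.~(\ref{eq:line}) says that $w$ is real, $\im a=1$ and $\im b=s$. Moreover $\Sigma=X+s\tilde X$, and $\Sigma'=2\tilde X$ by Eq.~(\ref{eq:dSigma}). The power law $s\Sigma'=\nu\Sigma$ therefore reads
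\begin{equation}
\label{eq:ImP}
\im P=\nu X-(2-\nu)s\tilde X=0 .
\end{equation}
It also gives $X=(1-\nu/2)\Sigma\neq0$. On the affine chart $X=1$ of $\mathbb{P}^{2m+1}$ we can use as coordinates $b$, $P$ and the $2m-1$ free components of $w$. All of them except $b$ are real at $[\Omega(s)]$. Consequently,
\begin{equation}
\label{eq:codim}
([\Omega(s)],[\bar\Omega(s)])\ \text{lies in a subvariety of codimension } 2m \text{ of } \mathbb{P}^{2m+1}\times\mathbb{P}^{2m+1}.
\end{equation}

\paragraph{Step 2. The Ax--Schanuel inequality:} The conjugate variety $\overline\M$ carries the variation of Hodge structure $\bar F^{\bullet}$, polarized by $-\la\cdot,\cdot\ra$. Regard the trajectory as a real-analytic arc in the diagonal of $\M\times\overline\M$, and equip this product with the direct sum of the two variations. Let $Y$ be the smooth locus of the Zariski closure of the arc. It is irreducible, and we shorten the arc so that it lies in $Y$. After passing to a finite cover of $Y$, the Zariski closure $G\subset Sp\times Sp$ of its monodromy is connected.

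Let $\check D$ be the $G(\mathbb{C})$-orbit of the pair of flags $(F^{\bullet},\bar F^{\bullet})$, and let $Z\subset\check D$ be the Zariski closure of the flags met along the arc. The Ax--Schanuel theorem, in the form (H4), gives
\begin{equation}
\label{eq:AS}
\operatorname{codim}_{\check D}Z\leq\dim Y-1 .
\end{equation}

Our arc is non-constant and not contained in $\mathcal{S}$, so it meets the Hodge locus in a countable set. The generic Mumford--Tate group of each of the two summands on $Y$ is therefore $GSp$. By (H2), each projection of $G$ is a connected normal subgroup of $Sp$. It is non-trivial by (H1), since the periods vary, so it is all of $Sp$. The Lie algebra $\mathfrak{sp}$ is simple, and Goursat's lemma leaves two possibilities: either $G=Sp\times Sp$, or the Lie algebra of $G$ is the graph of an automorphism of $\mathfrak{sp}$.

In the first case $\check D$ is a fibre bundle over $\mathbb{P}^{2m+1}\times\mathbb{P}^{2m+1}$. Then Eq.~(\ref{eq:codim}) gives $\operatorname{codim}Z\geq2m\geq\dim Y$, contradicting Eq.~(\ref{eq:AS}).

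\paragraph{Step 3. The case of a graph:} All automorphisms of $\mathfrak{sp}(2m+2,\mathbb{C})$ are inner, so the two summands are isomorphic, absolutely irreducible representations of $G$. The flat maps between them form a one-dimensional space defined over $\mathbb{R}$; let $g$ be a real generator. By (H1) this space is a Hodge structure of weight zero and rank one, so $g$ has type $(0,0)$. Thus $g$ takes the first flag to the second everywhere on $Y$.

The period map of $\M\times\overline\M$ is an immersion, and the first flag now determines the second. Hence $\dim Y\leq m$. Also, $\check D$ is a fibre bundle over a single $\mathbb{P}^{2m+1}$. If $Z_{1}\subset\mathbb{P}^{2m+1}$ denotes the Zariski closure of the curve $[\Omega(s)]$, Eq.~(\ref{eq:AS}) gives
\begin{equation}
\label{eq:Z1}
\dim Z_{1}\geq m+2 .
\end{equation}

Along the arc we have $\bar\Omega=\mu\,g\Omega$ for some function $\mu(s)$, and so $\Omega=\bar\mu\,g\bar\Omega$. By Schur's lemma $\la g\cdot,g\cdot\ra=k\la\cdot,\cdot\ra$ for a real constant $k$. Evaluating this on $\Omega$ and $\bar\Omega$ gives $k|\mu|^{2}=-1$. We rescale $g$ so that $k=-1$ and write $\mu=e^{-2i\alpha}$. The real eigenspaces $E_{\pm}=\ker(g\mp1)$ are isotropic, so they have dimension at most $m+1$. The map $g$ takes $e^{-i\alpha}\Omega$ to its conjugate, whence
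\begin{equation}
\Omega=e^{i\alpha}(\omega_{+}+i\omega_{-}),\qquad
h+sQ=\sin\alpha\;\omega_{+}+\cos\alpha\;\omega_{-},\qquad \omega_{\pm}\in E_{\pm}.
\end{equation}
In particular, $h$ and $Q$ split into components $h_{\pm},Q_{\pm}\in E_{\pm}$.

If $\sin\alpha\cos\alpha\neq0$ on some interval, $\Omega$ is there a linear combination of $h_{+}+sQ_{+}$ and $h_{-}+sQ_{-}$. Then $\dim Z_{1}\leq2$, contradicting Eq.~(\ref{eq:Z1}).

Otherwise $\mu=\pm1$ is constant, and by changing the sign of $g$ if necessary we can take $\alpha=0$. Then $h,Q\in E_{-}$ and $\Omega=\omega_{+}+ih+isQ$. So $Z_{1}$ lies in the projectivized complex span of $E_{+}$, $h$ and $Q$, which has dimension at most $m+2$. Choose the complement in Step 1 to contain $E_{+}$. Then $a=i$ and $b=is$, so Eq.~(\ref{eq:ImP}) says that $P$ vanishes on $Z_{1}$. But $P$ does not vanish on the whole span, since $P(h+\omega_{+})=\nu X\neq0$. Therefore $\dim Z_{1}\leq m+1$, which again contradicts Eq.~(\ref{eq:Z1}). \qed

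\subsection{Near-singularity limits}

We now pass from exact solutions to limits. The next theorem also covers ends with $\Sigma(0^{+})>0$, for which Eq.~(\ref{eq:RV}) holds with $\nu=0$.

\begin{theorem}
\label{th:obstruction}
Assume that the monodromy is Zariski dense. If a supersymmetric solution with non-constant scalars satisfies Eq.~(\ref{eq:RV}) at an end, for some $\nu$, then $\phi(s)$ has no accumulation point in $\M\setminus\mathcal{S}$ as $s\to0$.
\end{theorem}

\begin{proof}
Suppose that $\phi(s_{k})\to\phi_{*}\in\M\setminus\mathcal{S}$ with $s_{k}\to0$. Choose deck transformations $\gamma_{k}$ so that the lifted points converge in $\widetilde\M$, and set
\begin{equation}
\Omega_{k}(r)=\frac{\gamma_{k}\,\Omega(rs_{k})}{\sqrt{\Sigma(s_{k})}} .
\end{equation}
These are again supersymmetric solutions, with an end at $r=0$ and
\begin{equation}
H_{k}(r)=h_{k}+rQ_{k},\qquad \Sigma_{k}(r)=\frac{\Sigma(rs_{k})}{\Sigma(s_{k})}\longrightarrow r^{\nu}.
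\end{equation}
Since $\Sigma_{k}(1)=1$, after taking a subsequence $\Omega_{k}(1)$ converges to a point $\Omega_{*}\in\mathcal{C}$. We use $H$ to identify a neighbourhood of $\Omega_{*}$ with a Euclidean ball $B$ centred at $H_{*}=\im\Omega_{*}$. By uniqueness of lifts, $\Omega_{k}$ is defined and stays in this neighbourhood for as long as the segment $H_{k}(r)$ through $r=1$ stays in $B$.

The vectors $Q_{k}$ are bounded. If they were not, we could assume $|Q_{k}|\to\infty$ and $Q_{k}/|Q_{k}|\to\hat Q$. Evaluating $\Sigma_{k}$ at $r=1+\lambda/|Q_{k}|$ would give $\Sigma(H_{*}+\lambda\hat Q)=1$ for all small $\lambda$, with $\la H_{*},\hat Q\ra=0$. By (S1) and (S2), $\hat Q$ would be a non-zero multiple of $H_{*}$. This contradicts the homogeneity of $\Sigma$.

We may therefore assume $Q_{k}\to Q_{*}$ and $h_{k}\to h_{*}=H_{*}-Q_{*}$. In the limit,
\begin{equation}
\la h_{*},Q_{*}\ra=0,\qquad \Sigma(h_{*}+rQ_{*})=r^{\nu}\quad\text{for $r$ near } 1 .
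\end{equation}
This trajectory passes through $\phi_{*}\notin\mathcal{S}$. By Proposition~\ref{prop} and (S2), $h_{*}$ and $Q_{*}$ are dependent. Writing $Q_{*}=\beta H_{*}$, we get $(1-\beta+\beta r)^{2}=r^{\nu}$, so that $\beta=0$ or $\beta=1$.

If $\beta=0$, then $Q_{k}\to0$. For large $k$ the whole segment $H_{k}([-1,1])$ lies in $B$. The solution then continues past its end, which is impossible.

If $\beta=1$, then $h_{k}\to0$. For large $k$ the path $H_{k}(r)/r=Q_{k}+h_{k}/r$ lies in $B$ for all $r\geq1$, and it tends to $H_{*}$ uniformly as $k\to\infty$. By homogeneity, $\Sigma_{k}(r)/r^{2}\to1$ uniformly for $r\geq1$. Taking $r=s/s_{k}$ and $r=s'/s_{k}$, with $s$ and $s'$ fixed, we find $\Sigma(s)/s^{2}=\Sigma(s')/s'^{2}$. So $f$ is linear, and by (S1) the scalars are constant, contrary to the hypothesis.
\end{proof}

\section{Models with one modulus}
\label{sec-one}

For $m=1$, a theory whose monodromy is not Zariski dense is symmetric. To see this, pass to a finite cover on which the Zariski closure $G$ of the monodromy is connected.
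\begin{itemize}
\item If $G$ acts reducibly, then by (H1) $\Pi$ lies in a proper irreducible flat subspace. This is not a hyperplane, because a hyperplane contains its own symplectic complement. So it equals $F^{2}$. The Yukawa coupling vanishes, and we have the model with a quadratic prepotential.
\item If $G\neq Sp(4)$ acts irreducibly, it is $SL(2)$ acting on binary cubics. The unique invariant quartic form $I_{4}$ is a Hodge tensor by (H1), so $I_{4}(\Pi,\Pi,\Pi,\cdot)=0$ by type. Thus $\Pi$ lies on the twisted cubic, and we have the $t^{3}$ model.
\end{itemize}
Theorem~\ref{th:sym} applies in both cases. From now on the theory is non-symmetric, so Theorem~\ref{th:obstruction} applies with $\mathcal{S}=\emptyset$.

\subsection{Solutions that end at a puncture}

The space $\M$ is a compact curve with finitely many punctures. Near each of them
\begin{equation}
\Pi=e^{uN}A(q),\qquad q=e^{2\pi iu},\quad u=x+iy,\quad y\to\infty,
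\end{equation}
with $N$ real and nilpotent, $A$ holomorphic and $A_{0}=A(0)\neq0$. The four possible types F, C, K and M are listed in (H5). Note that $e^{-\mathcal{K}}=i\la e^{2iyN}A,\bar A\ra$, so the estimates of this quantity below are uniform in $x$.

Consider a solution with non-constant scalar, which tends to a puncture as $s\to0$. Then $h\neq0$. We write $\Omega=ic\,\Pi$, so that
\begin{equation}
h+sQ=\re(c\,\Pi),\qquad \Sigma=\tfrac12|c|^{2}e^{-\mathcal{K}} .
\end{equation}
We do not assume that the axion $x$ is bounded.

\paragraph{Types F and C:} Here $NA_{0}=0$, so
\begin{equation}
2\la H,\bar A_{0}\ra=c\left[\la A_{0},\bar A_{0}\ra+O(q)\right].
\end{equation}
The left-hand side is affine in $s$. Hence $c$ has a limit $c_{0}$, and the phase of $c$ converges too.

We claim that $\Pi\to A_{0}$. This is clear if $NA\equiv0$. Otherwise, let the real vector $\delta$ span the image of $N$. Then $\la\Pi,\delta\ra=\la A,\delta\ra=bq^{j}[1+O(q)]$, with $b\neq0$ and $j\geq1$. The function $\re(c\la\Pi,\delta\ra)=\la H,\delta\ra$ is affine, so for small $s>0$ it either has no zeros or vanishes identically. In both cases the continuous argument of $c\la\Pi,\delta\ra$ is bounded. Therefore $x$ is bounded, $uq\to0$ and $\Pi=A+uNA\to A_{0}$.

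It follows that $h=\re(c_{0}A_{0})$ lies in the plane $E$ spanned by $\re A_{0}$ and $\im A_{0}$. As $h\neq0$, we have $c_{0}\neq0$ and $\Sigma(0^{+})>0$. Finally, $ff'=\la\Omega,Q\ra$ is bounded away from zero, so $\la A_{0},Q\ra\neq0$.

\paragraph{Type K:} Now $e^{-\mathcal{K}}\sim Cy$, and the boundedness of $\Sigma$ gives $c\to0$. The plane $E=\ker N$ is also the image of $N$, and it is Lagrangian. The real-linear maps $L_{q}:\mathbb{C}\to E$ defined by $L_{q}(\xi)=\re(\xi NA(q))$ converge to an isomorphism $L_{0}$, and
\begin{equation}
NH=L_{q}(c),\qquad H=\re(cA)+L_{q}(cu).
\end{equation}
The first equation gives $h\in E$, and then $c/s\to c_{0}=L_{0}^{-1}(NQ)$. This limit is non-zero, since $c\neq0$ forces $NQ\neq0$. The second equation gives $cu\to c_{1}=L_{0}^{-1}(h)\neq0$. Moreover,
\begin{equation}
0=\la h,Q\ra=-\la\re(c_{1}A_{0}),\re(c_{0}NA_{0})\ra=-\tfrac12\re(c_{1}\bar c_{0})\,\la A_{0},N\bar A_{0}\ra .
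\end{equation}
So $su$ tends to the purely imaginary number $c_{1}/c_{0}$. Hence $y\sim|c_{1}/c_{0}|/s$ and $\Sigma\sim Cs$.

\paragraph{Type M:} Take a real basis in which $N(v_{0},v_{1},v_{2},v_{3})=(0,v_{0},2v_{1},3v_{2})$ and
\begin{equation}
\la v,v'\ra\propto v_{0}v_{3}'-3v_{1}v_{2}'+3v_{2}v_{1}'-v_{3}v_{0}' .
\end{equation}
After rescaling $\Pi$ and using the mirror map as the coordinate $u$,
\begin{equation}
\Pi=\left(1,\ u,\ u^{2}+O(1),\ u^{3}+O(|u|)\right),\qquad e^{-\mathcal{K}}\sim Cy^{3}.
\end{equation}
Thus $c=O(y^{-3/2})$. The components of $H$ satisfy
\begin{equation}
\label{eq:MUM}
\begin{aligned}
H_{0}&=\re c, & H_{2}&=2xH_{1}-|u|^{2}H_{0}+O(|c|),\\
H_{1}&=xH_{0}-y\im c,\qquad & H_{3}&=(3x^{2}-y^{2})H_{1}-2x|u|^{2}H_{0}+O(|cu|).
\end{aligned}
\end{equation}
We see that $h_{0}=0$ and $xH_{0}\to h_{1}$. If $h_{1}\neq0$, then $|x|\geq Cy^{3/2}$, and $H_{2}=x\,[h_{1}+o(1)]$ diverges. This is impossible, so $h$ lies in the Lagrangian plane $E=\{v_{0}=v_{1}=0\}$. The condition $\la h,Q\ra=0$ becomes $3h_{2}Q_{1}=h_{3}Q_{0}$.

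Suppose first that $Q_{0}\neq0$. By a real shift of $u$, with the corresponding change of basis, we set $Q_{1}=0$. Then $H_{1}\equiv0$, $h_{3}=0$ and $h_{2}\neq0$. Equations~(\ref{eq:MUM}) give $|c|=s|Q_{0}||u|/y$ and $sQ_{0}|u|^{2}\to-h_{2}$. Hence $cu\to0$, and $H_{3}\to0$ forces $x\to0$. So $y\sim|h_{2}/Q_{0}|^{1/2}s^{-1/2}$, $|c|\sim s|Q_{0}|$ and $\Sigma\sim Cs^{1/2}$.

Suppose now that $Q_{0}=0$. Then $c=-isQ_{1}/y$, so $Q_{1}\neq0$, $h_{2}=0$ and $h_{3}\neq0$. The equation for $H_{2}$ gives $x\to Q_{2}/(2Q_{1})$. The equation for $H_{3}$ gives $sQ_{1}y^{2}\to-h_{3}$. Therefore $\Sigma\sim Cs^{3/2}$.

\subsection{The generic solution}

\begin{theorem}
\label{th:main}
Consider a one-modulus Calabi--Yau compactification that is not symmetric. At an end of a supersymmetric solution with non-constant scalar, exactly one of the following occurs.
\begin{itemize}
\item[(a)] The scalar tends to a puncture of type F or C, and $e^{-2U}$ has a positive limit.
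\item[(b)] The scalar tends to a puncture of type K or M, and there is a hvLf singularity. Its exponents are $(z,\theta)=(2,3)$ for type K, and $(\tfrac32,\tfrac52)$ or $(\tfrac52,\tfrac72)$ for type M.
\item[(c)] There is a curvature singularity with no scaling limit. The invariant $R^{2}/R_{\mu\nu}R^{\mu\nu}$ has no limit, and the scalar has no limit in the compactified moduli space.
\end{itemize}
For each $Q\neq0$, cases (a) and (b) occur for at most countably many planes $\operatorname{span}(h,Q)$. The corresponding trajectories lie on a countable union of real-analytic curves in $\widetilde\M$.
\end{theorem}

\begin{proof}
If the scalar tends to a puncture, we have just shown that (a) or (b) holds. If it does not, it has an accumulation point in $\M$. By Theorem~\ref{th:obstruction}, Eq.~(\ref{eq:RV}) then fails for every $\nu$. In particular $\Sigma(0^{+})=0$, so the end is a singularity with no scaling limit. The statement about the curvature invariant follows from Section~\ref{sec-FGK}. The scalar cannot converge to a point of $\M$, since the argument for type F would then give $\Sigma(0^{+})>0$. This is case (c).

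In cases (a) and (b), $h$ belongs to the plane $E$ attached to one of the countably many lifts of a punctured disc to $\widetilde\M$. It also belongs to $Q^{\perp}$, and it is not a multiple of $Q$. For types F and C we found $E\not\subset Q^{\perp}$, so $E\cap Q^{\perp}$ is a line. For types K and M the plane $E$ is Lagrangian, so either $E\cap Q^{\perp}$ is a line or $Q\in E$. In every case $E$ and $Q$ determine $\operatorname{span}(h,Q)$.

Along a solution with this plane, both $\la\Omega,h\ra$ and $\la\Omega,Q\ra$ are real. The trajectory thus lies in the set where $\la\Pi,h\ra/\la\Pi,Q\ra$ is real or infinite. This meromorphic function is non-constant because the monodromy is irreducible, so the set is a real-analytic curve.
\end{proof}

\subsection{Examples}

\paragraph{Regular black holes:} An asymptotically flat supersymmetric black hole has $H=h_{\infty}+Q/\rho$, where $\rho=-1/\tau>0$ and $\Sigma(h_{\infty})=1$. We call it regular if $\rho\,\Omega$ tends to a point of $\mathcal{C}$ as $\rho\to0$. The charges for which such black holes exist form the open cone $H(\mathcal{C})$, which contains lattice points. For each of them the allowed asymptotic values of the scalar form a non-empty open set, the basin of attraction.

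Since $H$ is a local diffeomorphism, the line $Q+\rho h_{\infty}$ lifts to small negative $\rho$. This gives the analytic extension through the horizon,
\begin{equation}
ds^{2}=\frac{\rho^{2}}{\mathcal{R}^{2}}dt^{2}-\frac{\mathcal{R}^{2}}{\rho^{2}}d\rho^{2}-\mathcal{R}^{2}d\Omega^{2}_{S^{2}},
\qquad \mathcal{R}^{2}=\Sigma(Q+\rho h_{\infty}).
\end{equation}
By (S1), with the roles of the two vectors exchanged, $\mathcal{R}$ is concave. As $\mathcal{R}/\rho\to1$ at infinity, $d\mathcal{R}/d\rho\geq1$ everywhere, and the lift stops at a finite $\rho_{\rm s}<0$. The interior is the solution $H=Q/|\rho|-h_{\infty}$. It has an end at $\rho_{\rm s}$, and it spans the same plane as the exterior.

The scalar is constant only if its asymptotic value is one of the isolated attractor points. Theorem~\ref{th:main} now shows that \emph{for every charge, and for all asymptotic values in the basin of attraction outside a set of measure zero, the singularity behind the horizon has no scaling limit}.

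\paragraph{The quintic:} A family with both an M point and a C point has Zariski-dense monodromy. Indeed, at the M point $N$ has a single Jordan block, which by (H1) excludes the reducible case. At the C point $N$ has rank one, which is impossible for $SL(2)$ acting on binary cubics. The special geometry is then non-symmetric, since $\Pi$ cannot lie on a line or a twisted cubic. Theorem~\ref{th:main} therefore applies to type IIA theory on the quintic with all its worldsheet instantons \cite{CdGP}, and to all fourteen hypergeometric families \cite{JoshiKlemm}. The classical large-volume approximation to these theories is the $t^{3}$ model, in which every singularity is of hvLf type by Theorem~\ref{th:sym}.

\section{Discussion}
\label{sec-disc}

The hvLf singularities found in Ref.~\cite{BCMOS} are universal within the symmetric supergravities, and we have given a finite list of their possible exponents in every dimension. They are not universal in string theory. For one-modulus Calabi--Yau compactifications, the generic supersymmetric singularity is of hvLf type if and only if the special geometry is symmetric. Otherwise the scalar keeps moving through moduli space and no pair $(z,\theta)$ describes the limit. A holographic description of these singularities could not be based on a single hvLf background.

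These are statements about classical two-derivative solutions, which cannot be trusted arbitrarily close to the singularity. However, multiplying the charge of a spherical solution by $\Lambda$ leaves the scalar trajectory unchanged and divides the curvature by $\Lambda^{2}$. Any compact stretch of the trajectory thus takes place at small curvature when the charge is large enough.

Two cases remain open. With several moduli, Theorem~\ref{th:obstruction} confines supersymmetric hvLf singularities with running scalars to the boundary and to $\mathcal{S}$, but we have not shown that the flows approaching these sets are non-generic. Non-supersymmetric solutions of non-symmetric theories are not covered either, because their flows are not described by Eq.~(\ref{eq:line}). It would also be interesting to know whether $\log\Sigma/\log s$ converges along a generic flow, which would define an average exponent even in the absence of a scaling limit.

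\appendix

\section{Some results from Hodge theory}

Below, $Y$ is a smooth connected quasi-projective variety with a polarized integral variation of Hodge structure, and $G$ is the identity component of the Zariski closure of its monodromy group $\Gamma$.

\paragraph{(H1) Fixed part and semisimplicity \cite{Schmid,Deligne}:} The global flat sections form a constant sub-Hodge structure. In particular, the period map is locally constant if $G$ is trivial. The complexified variation is a direct sum of complex variations of Hodge structure with irreducible monodromy.

\paragraph{(H2) Normality \cite{Andre}:} $G$ is a normal subgroup of the derived group of the generic Mumford--Tate group.

\paragraph{(H3) The Hodge locus:} The set of points at which the Mumford--Tate group is smaller than the generic one is a countable union of proper closed algebraic subvarieties \cite{CDK}. If the adjoint generic Mumford--Tate group is simple and the variation has level at least three, the union of those with non-constant period map is algebraic \cite[Theorem 1.5]{BKU}. In Section~\ref{sec-CY} the generic group is $GSp$, and the level is three because $\mathfrak{sp}\cong\operatorname{Sym}^{2}H^{3}$ has a non-zero component of type $(3,-3)$. The period map there is an immersion, so it is non-constant on every positive-dimensional subvariety.

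\paragraph{(H4) Ax--Schanuel \cite[Theorem 1.1]{BT}:} Assume $\Gamma\subset G$. Let $D$ and $\check D$ be the orbits of a Hodge flag under $G(\mathbb{R})$ and $G(\mathbb{C})$, and let $\mathcal{W}=Y\times_{\Gamma\backslash D}D\subset Y\times\check D$. Let $\mathcal{V}\subset Y\times\check D$ be an algebraic subvariety, and $\mathcal{U}$ an irreducible analytic component of $\mathcal{V}\cap\mathcal{W}$. If
\begin{equation}
\operatorname{codim}\mathcal{U}<\operatorname{codim}\mathcal{V}+\operatorname{codim}\mathcal{W},
\end{equation}
then the projection of $\mathcal{U}$ to $Y$ lies in a proper weak Mumford--Tate subvariety, which is algebraic.

To obtain Eq.~(\ref{eq:AS}), take a non-constant real-analytic arc that is Zariski dense in $Y$, and let $Z$ be the Zariski closure of its flags. Put $\mathcal{V}=Y\times Z$ and let $\mathcal{U}$ be a component containing the arc. The conclusion of the theorem fails, so the inequality fails too. This means that $1\leq\dim\mathcal{U}\leq\dim Y-\operatorname{codim}_{\check D}Z$.

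\paragraph{(H5) Punctures \cite{Schmid,GGK,JoshiKlemm}:} On a punctured disc, after a finite base change, the monodromy is $e^{N}$ with $N$ nilpotent and infinitesimally symplectic. The period vector can be normalized so that $\Pi=e^{uN}A(q)$, with $A$ holomorphic and $A_{0}=A(0)\neq0$. For Hodge numbers $(1,1,1,1)$ there are four cases:
\begin{itemize}
\item[F:] $N=0$ and $i\la A_{0},\bar A_{0}\ra>0$ (finite monodromy).
\item[C:] $N$ has rank one, $NA_{0}=0$ and $i\la A_{0},\bar A_{0}\ra>0$ (conifold type).
\item[K:] $N$ has rank two, $N^{2}=0$, $\la A_{0},NA_{0}\ra=0$ and $\la A_{0},N\bar A_{0}\ra\neq0$.
\item[M:] $N^{3}A_{0}\neq0$ (large complex structure).
\end{itemize}

\end{document}
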